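\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\Od}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{A short proof of the exponential splitting
in a waveguide with two distant windows}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small Borisov and Exner found the asymptotics of the discrete
spectrum of a Dirichlet strip with two equal Neumann windows whose
distance tends to infinity. We give an elementary proof of their
results, including the case of a threshold resonance. The problem is
replaced by a quadratic form on a fixed rectangle, in which the second
window appears as an explicit small term of definite sign. The minimax
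principle then counts the eigenvalues, and one first-order
perturbation estimate gives all the expansions.}
\end{quote}

\section{Introduction}

A hard-wall strip acquires bound states when the Dirichlet condition
is changed to the Neumann one on a segment of its boundary. The
segment is called a window, since the model describes two waveguides
communicating through an opening in their common wall \cite{ESTV}.
More bound states appear as the window grows, and at the critical
sizes where this happens the strip has a threshold resonance
\cite{BEG}.

Two equal windows far apart were studied by Borisov and Exner
\cite{BE1}. They showed that every one-window eigenvalue splits into
an exponentially close pair, whereas a threshold resonance produces
just one eigenvalue, governed by the second transverse mode. Their
proof glues solutions of auxiliary boundary value problems into a
Fredholm equation, continues it analytically through the threshold,
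and finds the singular parts of the inverse. Separate arguments give
the existence and convergence of the eigenvalues. Later Borisov
\cite{B} developed a scheme for abstract distant perturbations, which
was adapted in \cite{BE2} to unequal windows. The latter paper also
rests on the pole structure of the resolvent, and it treats only
eigenvalues separated from the threshold.

The purpose of this paper is to prove both theorems of \cite{BE1} by
one short argument. The spectral parameter stays real, no resolvent of
the waveguide is constructed, and the resonance is handled in the same
way as a bound state. From earlier work we take only the one-window
facts which are needed to state the theorems.

The tools are well known. Reduction to a bounded domain by
Dirichlet-to-Neumann operators, followed by the minimax principle, is
a standard method for guided waves, see e.g.\ \cite{BJ}; for branches
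of finite length it was used in \cite{DNG}. Threshold resonances were
related to Neumann truncations of a waveguide in \cite{P,BN}, and
Lemma~\ref{pert} below is a form of first-order perturbation theory
\cite{K}. Our contribution is to show that these tools suffice for the
whole problem, with the remainder estimates included.

The paper is arranged as follows. The theorems are stated in
Section~2, and Section~3 contains the perturbation lemma. Sections~4
and~5 introduce the forms for one and two windows and count the
eigenvalues. The expansions are derived in Sections~6 and~7.

\section{Formulation of the problem and the results}

Let $\Pi:=\{x=(x_1,x_2): 0<x_2<d\}$ and $\gamma(a):=(-a,a)\times\{0\}$.
We write $H(a)$ for the operator $-\Delta$ in $L^2(\Pi)$ with the
Neumann condition on $\gamma(a)$ and the Dirichlet condition on the
rest of $\partial\Pi$. The operator $H_l(a)$ is defined likewise, with
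the two windows $\{|x_1\mp l|<a,\ x_2=0\}$. All functions are real.
Solutions are understood in the weak sense: they belong to $W_2^1$ on
bounded sets, vanish on the Dirichlet part of the boundary, and
satisfy $\int(\nabla u\cdot\nabla v-\lambda uv)\,dx=0$ for all test
functions $v$ of the same kind with bounded support.

We use the following facts about one window, see \cite{ESTV} and
\cite[Prop.~2.1]{BEG}.
\begin{itemize}
\item[(A)] The essential spectrum of $H(a)$ is $[\pi^2/d^2,\infty)$.
There are critical values $0=a_0<a_1<\cdots$ such that for
$a\in(a_{n-1},a_n]$ the discrete spectrum consists of $n$ simple
eigenvalues $\lambda_1<\dots<\lambda_n$, lying in
$(\frac{\pi^2}{4d^2},\frac{\pi^2}{d^2})$.
\item[(B)] For $a=a_n$, $n\ge1$, the one-window problem with
$\lambda=\pi^2/d^2$ has a unique solution $\psi^n$ equal to
$(\pm1)^n\sqrt{2/d}\,\sin(\pi x_2/d)+\Od(\e^{-\sqrt3\pi|x_1|/d})$ as
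$x_1\to\pm\infty$.
\end{itemize}
Let $\psi_j$ be the normalized eigenfunctions of $H(a)$, and put
$\nu_j:=\sqrt{\pi^2/d^2-\lambda_j}$. By simplicity and uniqueness,
each of the functions $\psi_j$, $\psi^n$ is even or odd in $x_1$.
Separation of variables for $x_1>a$ defines constants $\alpha_j$,
$\beta_n$ such that, as $x_1\to+\infty$,
\begin{align*}
\psi_j(x)&=\alpha_j\,\e^{-\nu_jx_1}\sin\frac{\pi x_2}{d}
+\Od\Big(\e^{-\sqrt{4\pi^2/d^2-\lambda_j}\,x_1}\Big),\\
\psi^n(x)&=\sqrt{\frac2d}\,\sin\frac{\pi x_2}{d}
+\beta_n\,\e^{-\sqrt3\pi x_1/d}\sin\frac{2\pi x_2}{d}
+\Od\big(\e^{-\sqrt8\pi x_1/d}\big).
\end{align*}

\begin{theorem}\label{th1}
Let $a\in(a_{n-1},a_n)$. For all large $l$ the operator $H_l(a)$ has
exactly $2n$ eigenvalues $\lambda_j^\pm$, $j=1,\dots,n$, below
$\pi^2/d^2$. They are simple, lie in
$(\frac{\pi^2}{4d^2},\frac{\pi^2}{d^2})$, and satisfy
\begin{equation}\label{ev1}
\lambda_j^\pm=\lambda_j\mp\mu_j\,\e^{-2\nu_jl}
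+\Od\big(l\,\e^{-4\nu_jl}\big),\qquad l\to\infty,
\end{equation}
where
\begin{equation}\label{mu1}
\mu_j=\alpha_j^2\,\nu_j\,d=\frac{\pi^2}{d^3\nu_j}
\bigg(\int_{\gamma(a)}\psi_j\,\e^{\nu_jx_1}\,dx_1\bigg)^2 .
\end{equation}
The eigenfunction $\psi_j^+$ is even in $x_1$ and $\psi_j^-$ is odd.
Suitably normalized, they obey
\begin{equation}\label{ef1}
\psi_j^\pm(x)=\psi_j(x_1-l,x_2)\pm\psi_j(-x_1-l,x_2)
+\Od\big(\e^{-2\nu_jl}\big)\quad\text{in }W_2^1(\Pi).
\end{equation}
\end{theorem}

\begin{theorem}\label{th2}
Let $a=a_n$, $n\ge1$. For all large $l$ the operator $H_l(a)$ has
exactly $2n+1$ eigenvalues below $\pi^2/d^2$. The lowest $2n$ of them
and their eigenfunctions are as in Theorem~\ref{th1}. The last one is
simple and satisfies
\begin{equation}\label{ev2}
\lambda_{n+1}^+=\frac{\pi^2}{d^2}-\mu\,\e^{-4\sqrt3\pi l/d}
+\Od\big(\e^{-2(\sqrt8+\sqrt3)\pi l/d}\big),
\end{equation}
where
\begin{equation}\label{mu2}
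\mu=3\pi^2\beta_n^4=\frac{16\pi^2}{3d^4}
\bigg(\int_{\gamma(a_n)}\psi^n\,\e^{\sqrt3\pi x_1/d}\,dx_1\bigg)^4 .
\end{equation}
More precisely,
\begin{equation}\label{kap}
\varkappa:=\sqrt{\pi^2/d^2-\lambda_{n+1}^+}
=\sqrt\mu\,\e^{-2\sqrt3\pi l/d}+\Od\big(\e^{-2\sqrt8\pi l/d}\big).
\end{equation}
Its eigenfunction is even in $x_1$ and can be normalized so that
\begin{equation}\label{ef2}
\psi_{n+1}^+(x)=\psi^n(|x_1|-l,x_2)+\Od\big(\e^{-2\sqrt3\pi l/d}\big)
\end{equation}
in $W_2^1(\Pi\cap\{|x_1\mp l|<R\})$ for every fixed $R$, while for
$|x_1|-l\to+\infty$
\begin{equation}\label{ef3}
\psi_{n+1}^+(x)=\sqrt{\frac2d}\,\e^{-\varkappa(|x_1|-l)}
\sin\frac{\pi x_2}{d}+\Od\big(\e^{-\sqrt3\pi(|x_1|-l)/d}\big).
\end{equation}
\end{theorem}

These are Theorems~2.1 and~2.2 of \cite{BE1}. The remainder in
\eqref{ev1} is that of \cite{BE2}, slightly better than the original
$\Od(\e^{-(4\nu_j-\sigma)l})$, $\sigma>0$. At three other points the
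statements in the arXiv version of \cite{BE1} need a correction.

First, that paper keeps only one term of \eqref{ef1} in each halfstrip
$\pm x_1>0$ and claims the error $\Od(\e^{-(2\nu_j-\sigma)l})$ there.
This cannot hold in general. Indeed, $\psi_1^-$ vanishes at $x_1=0$,
where the trace of $\psi_1(x_1-l,x_2)$ is of exact order
$\e^{-\nu_1l}$, because the ground state has a fixed sign and so
$\alpha_1\ne0$. Formula \eqref{ef1}, which has the form given in
\cite{BE2}, attains the claimed accuracy. It implies the one-term
approximation with the error $\Od(\e^{-\nu_jl})$ for $\pm x_1>0$, and
with the error $\Od(\e^{-2\nu_jl})$ for $\pm x_1>l-R$. At the left
window we use reflections of $\psi_j$ and $\psi^n$ instead of
translates, which gives the right sign when these functions are odd.

Second, the two constants in \eqref{mu2} are printed there as $3d^2$
and $16/(3d^2)$. They agree with ours for $d=\pi$, and for other
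widths scaling forces \eqref{mu2}. Third, \eqref{ef3} is written there
with $|x_1|$ in place of $|x_1|-l$. That version follows on
multiplying the eigenfunction by $\e^{-\varkappa l}$; we keep the same
normalization in \eqref{ef2} and \eqref{ef3}.

As in \cite{BE1}, we begin with two reductions. A dilation from the
width $\pi$ to the width $d$ multiplies the eigenvalues by
$(\pi/d)^2$, the number $\alpha_j$ by $\pi/d$, and $\beta_n$ by
$(\pi/d)^{1/2}$. We may therefore assume from now on that $d=\pi$.
Next, we split $H_l(a)$ into its even and odd parts and move the right
window to the origin. This gives two problems,
\begin{equation}\label{half}
-\Delta u=\lambda u\quad\text{in}\quad\Pi^l:=\{x\in\Pi: x_1>-l\},
\end{equation}
with the single window $\gamma(a)$. The condition at $x_1=-l$ is
Neumann in the even case, labelled $+$, and Dirichlet in the odd case,
labelled $-$.

\section{Preliminaries}

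Fix any $b\ge a+1$ and put $Q:=(-b,b)\times(0,\pi)$. Let $V$ consist
of the functions in $W_2^1(Q)$ which vanish on the horizontal sides of
$Q$ outside $\gamma(a)$. We give it the equivalent norm
$\|u\|_V:=\|\nabla u\|_{L^2(Q)}$. Denote
\[
\chi_k(x_2):=\sqrt{2/\pi}\,\sin kx_2,\qquad
\hat u_k(x_1):=\int_0^\pi u(x)\chi_k(x_2)\,dx_2,\qquad k\ge1 .
\]
Integrating the derivative of $(x_1-b+1)\hat u_k^2$ over $(b-1,b)$, we
find $k\,\hat u_k(b)^2\le2\int_{b-1}^b((\hat u_k')^2+k^2\hat u_k^2)\,dx_1$.
The same works at $-b$, so by Parseval's identity
\begin{equation}\label{trace}
\sum_k k\big(\hat u_k(b)^2+\hat u_k(-b)^2\big)\le2\|u\|_V^2,
\qquad u\in V.
\end{equation}

We will work with quadratic forms on $V$ of the type
\begin{equation}\label{type}
q[u]=\|u\|_V^2-\lambda\|u\|_{L^2(Q)}^2
+\sum_k\big(\rho_k\,\hat u_k(b)^2+\tau_k\,\hat u_k(-b)^2\big),
\end{equation}
where $0\le\lambda\le1$ and $\rho_k,\tau_k$ are nonnegative and
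$\Od(k)$. By \eqref{trace} such a form is bounded on $V$. Moreover,
for two of them the norm
$\|\tilde q-q\|:=\sup_{\|u\|_V=1}|\tilde q[u]-q[u]|$ is at most a
constant times the supremum of the differences of their coefficients.

Since $V$ is compactly embedded in $L^2(Q)$, the form $q$ defines an
operator in $L^2(Q)$ with discrete spectrum
$E_1(q)\le E_2(q)\le\cdots$. Its null space is
$\ker q=\{u: q(u,v)=0\text{ for all }v\in V\}$. The inequality
$\|u\|_V^2\le q[u]+\|u\|_{L^2(Q)}^2$ and the minimax principle give
\begin{equation}\label{cont}
|E_j(\tilde q)-E_j(q)|\le\|\tilde q-q\|\,\big(E_j(q)+1\big)
\quad\text{if }\ \|\tilde q-q\|<1 .
\end{equation}

\begin{lemma}\label{pert}
Let $q$, $\tilde q$ be of the type \eqref{type}. Suppose that $\ker q$
is spanned by $\psi\ne0$ and that $0\ne u\in\ker\tilde q$. If
$\delta:=\|\tilde q-q\|$ is small enough, then after multiplication of
$u$ by a constant
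\[
\|u-\psi\|_V\le C\delta,\qquad|\tilde q[\psi]|\le C\delta^2 .
\]
The constant $C$ and the bound on $\delta$ depend only on $q$ and
$\psi$.
\end{lemma}

\begin{proof}
Let $A$, $\tilde A$ be the bounded self-adjoint operators representing
the forms in $V$. The operator $A$ is a compact perturbation of an
operator $\ge I$, hence $\|w\|_V\le C\|Aw\|_V$ for $w\perp\psi$. Write
$u=c\psi+w$ with $w\perp\psi$. Then $Aw=(A-\tilde A)u$, so that
$\|w\|_V\le C\delta(|c|\,\|\psi\|_V+\|w\|_V)$. For small $\delta$ this
forces $c\ne0$. Taking $c=1$ we get the first estimate. The second
follows from
$\tilde q[\psi]=-\tilde q(\psi,w)=(q-\tilde q)(\psi,w)$.
\end{proof}

\section{Analysis of the one-window operator}

For $0\le\kappa\le1$ put $\lambda=1-\kappa^2$,
$\omega_k=\omega_k(\kappa):=\sqrt{k^2-1+\kappa^2}$, and
\[
q_\kappa[u]:=\|u\|_V^2-(1-\kappa^2)\|u\|_{L^2(Q)}^2
+\sum_k\omega_k\big(\hat u_k(b)^2+\hat u_k(-b)^2\big).
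\]
Since $|\omega_k(\kappa)-\omega_k(\kappa')|\le|\kappa-\kappa'|$, we
have
\begin{equation}\label{lip}
\|q_\kappa-q_{\kappa'}\|\le C|\kappa-\kappa'|
\end{equation}
on the whole interval $[0,1]$, the threshold $\kappa=0$ included.

\begin{lemma}\label{red}
Restriction to $Q$ is a bijection onto $\ker q_\kappa$ from the space
of solutions of the one-window problem which are bounded at infinity.
For $\kappa>0$ this space is $\ker(H(a)-\lambda)$. Every nonzero
$u\in\ker q_\kappa$ has $\hat u_k(-b)\ne0$ for some $k\ge2$.
\end{lemma}

\begin{proof}
A solution satisfies $\hat u_k''=\omega_k^2\hat u_k$ for $|x_1|>a$. If
it is bounded at infinity, then for $\pm x_1>a$
\begin{equation}\label{ext}
\hat u_k(x_1)=\hat u_k(\pm b)\,\e^{-\omega_k(|x_1|-b)} .
\end{equation}
Conversely, extend an arbitrary $u\in V$ to $\pm x_1>b$ by
\eqref{ext}. By \eqref{trace} the extension belongs to $W_2^1(\Pi)$,
except that for $\kappa=0$ its first mode is constant in each tail.
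Integration by parts in each mode gives
\begin{equation}\label{green}
\int_\Pi(\nabla u\cdot\nabla v-\lambda uv)\,dx=q_\kappa(u,v)
\end{equation}
for every test function $v$, and also for $v=u$ if $\kappa>0$. The
restrictions of test functions to $Q$ fill $V$. Thus the extension is
a solution if and only if $u\in\ker q_\kappa$, which proves the first
two claims.

If such a solution has $\hat u_k(-b)=0$ for all $k\ge2$, it equals
$c\,\e^{\kappa x_1}\sin x_2$ for $x_1<-b$, and by real analyticity in
the whole of $\Pi$. The Neumann condition on the window then gives
$c=0$.
\end{proof}

The functions $E_j(\kappa):=E_j(q_\kappa)$ are continuous by
\eqref{cont} and \eqref{lip}. They are strictly increasing, because
$q_\kappa[u]-\kappa^2\|u\|_{L^2(Q)}^2$ is nondecreasing in $\kappa$,
and clearly $E_j(1)>0$. Hence $E_j$ has one positive zero if
$E_j(0)<0$, and none otherwise. By Lemma~\ref{red} these zeros
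correspond to the eigenvalues of $H(a)$ below $1$, counted with
multiplicity. For $a\in(a_{n-1},a_n]$, fact (A) therefore means that
\[
E_j(\nu_j)=0\quad(j\le n),\qquad E_n(0)<0\le E_{n+1}(0).
\]
If $a=a_n$, then $E_{n+1}(0)=0$ by (B), and we set $N:=n+1$,
$\nu_{n+1}:=0$. If $a<a_n$, we set $N:=n$.

\begin{lemma}\label{gap}
$E_{N+1}(0)>0$. Consequently, $\ker q_{\nu_j}$ is one-dimensional for
every $j\le N$.
\end{lemma}

\begin{proof}
Choose $t>1$ with $ta\in(a_{N-1},a_N]$, so that $H(ta)$ has exactly
$N$ eigenvalues below $1$. Suppose that $E_{N+1}(0)\le0$, and let $Z$
be the span of the first $N+1$ eigenvectors of $q_0$. On $Z$ we have
$q_0\le0$, with equality only on $\ker q_0$. A nonzero element of this
kernel is not constant in $x_1$ on $Q$, by Lemma~\ref{red} and
\eqref{ext}. The form
$q_\kappa[u]-(1-t^{-2})\|\partial_{x_1}u\|_{L^2(Q)}^2$ is thus negative
definite on $Z$ for $\kappa=0$, and hence also for some $\kappa>0$.
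Extend $u\in Z\setminus\{0\}$ by \eqref{ext} with this $\kappa$. Then
$U(x):=u(x_1/t,x_2)$ lies in the form domain of $H(ta)$, and by
\eqref{green}
\[
\frac1t\int_\Pi\big(|\nabla U|^2-\lambda U^2\big)\,dx
=q_\kappa[u]-(1-t^{-2})\|\partial_{x_1}u\|_{L^2(\Pi)}^2<0 .
\]
So $H(ta)$ has at least $N+1$ eigenvalues below $1$, a contradiction.
The second claim follows because the $\nu_j$ are distinct.
\end{proof}

We can now check that the two expressions in \eqref{mu1} agree, and
likewise in \eqref{mu2}. Let $\psi$ be $\psi_j$ or $\psi^n$. Testing
its equation with $\varphi(x_1)\chi_k(x_2)$, where
$\varphi\in C_0^\infty(\mathbb{R})$, we get
$-\hat\psi_k''+\omega_k^2\hat\psi_k=k\sqrt{2/\pi}\,\psi(x_1,0)$ on
$\mathbb{R}$. If $\omega_k>0$, the bounded function $\hat\psi_k$ must
be the convolution of the right-hand side with
$\e^{-\omega_k|x_1|}/(2\omega_k)$. For $x_1>a$ this gives the required
identities,
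\[
\alpha_j=\frac1{\pi\nu_j}\int_{\gamma(a)}\psi_j\,\e^{\nu_jx_1}\,dx_1,
\qquad
\beta_n=\frac2{\pi\sqrt3}\int_{\gamma(a_n)}\psi^n\,\e^{\sqrt3x_1}\,dx_1 .
\]

\section{Analysis of the two-window operator}

Let $L:=l-b>0$. For the problems \eqref{half} with $\kappa>0$, the
extension \eqref{ext} to the left of $Q$ has to be replaced by
\[
\hat u_k(-b)\,\frac{\cosh\omega_k(x_1+l)}{\cosh\omega_kL}
\qquad\text{or}\qquad
\hat u_k(-b)\,\frac{\sinh\omega_k(x_1+l)}{\sinh\omega_kL}
\]
in the even and odd case, respectively. The integration by parts in
\eqref{green} now produces at $x_1=-b$ the coefficient
$\omega_k\tanh\omega_kL$ or $\omega_k\coth\omega_kL$ instead of
$\omega_k$, and nothing else changes. Restriction to $Q$ therefore
identifies the eigenspace of \eqref{half} at $\lambda=1-\kappa^2<1$
with the kernel of
\begin{equation}\label{qpm}
q_\kappa^\pm[u]:=q_\kappa[u]+\sum_kr^\pm(\omega_k)\,\hat u_k(-b)^2,
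\qquad r^\pm(\omega):=\mp\frac{2\omega}{\e^{2\omega L}\pm1}.
\end{equation}
We define these forms for $\kappa=0$ as well, setting $r^-(0):=1/L$.
The function $r^-$ decreases on $[0,\infty)$, and
\begin{equation}\label{r}
0\le-r^+(\omega)\le r^-(\omega)\le1/L .
\end{equation}

The functions $\omega\tanh\omega L$ and $\omega\coth\omega L$ are
increasing on $[0,\infty)$, with derivatives bounded uniformly in $L$.
As in Section~4, it follows that $E_j^\pm(\kappa):=E_j(q_\kappa^\pm)$
is continuous, strictly increasing, and positive at $\kappa=1$. It has
a positive zero $\kappa_j^\pm$ exactly when $E_j^\pm(0)<0$. The
numbers $\lambda_j^\pm:=1-(\kappa_j^\pm)^2$ are all the eigenvalues of
$H_l(a)$ below $1$, counted with multiplicity.

\begin{prop}\label{count}
For large $l$ the zero $\kappa_j^+$ exists exactly for $j\le N$, and
$\kappa_j^-$ exactly for $j\le n$. These $N+n$ numbers are distinct,
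and $\kappa_j^\pm\to\nu_j$ as $l\to\infty$.
\end{prop}

\begin{proof}
By \eqref{r} and \eqref{cont} we have $E_j^+\le E_j\le E_j^-$, and
$E_j^\pm(\kappa)\to E_j(\kappa)$ as $l\to\infty$. In view of
Lemma~\ref{gap}, for large $l$
\[
E_n^-(0)<0\le E_{n+1}^-(0),\qquad E_{N+1}^+(0)>0 .
\]
This gives the number of the zeros $\kappa_j^-$, and they satisfy
$\kappa_j^-\le\nu_j$. Now let $j\le N$. On the span of the first $j$
eigenvectors of $q_{\nu_j}$ we have $q_{\nu_j}^+\le q_{\nu_j}\le0$.
The second inequality is strict outside $\ker q_{\nu_j}$. The first is
strict for nonzero elements of the kernel, by the last claim of
Lemma~\ref{red}. Hence $E_j^+(\nu_j)<0$, so $\kappa_j^+$ exists and
$\kappa_j^+>\nu_j$.

For any fixed $\kappa\ne\nu_j$, the number $E_j^\pm(\kappa)$
eventually has the sign of $\kappa-\nu_j$. Thus
$\kappa_j^\pm\to\nu_j$. The zeros are distinct because the $\nu_j$ are
distinct and $\kappa_j^-\le\nu_j<\kappa_j^+$.
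\end{proof}

This proves the claims of both theorems about the number, simplicity
and location of the eigenvalues, and about the parity of the
eigenfunctions.

\section{Proof of Theorem~\ref{th1}}

We allow $a\in(a_{n-1},a_n]$, so that the lowest $2n$ eigenvalues of
Theorem~\ref{th2} are covered too. Fix $j\le n$ and a sign, and write
\[
\psi=\psi_j,\quad\nu=\nu_j,\quad\kappa=\kappa_j^\pm,\quad
s=\kappa^2-\nu^2=\lambda_j-\lambda_j^\pm,\quad\eps=\e^{-2\kappa l}.
\]
Since $\kappa\to\nu>0$, we have $s\to0$, $\kappa-\nu=\Od(|s|)$, and
$l\eps\to0$. Also $|r^\pm(\omega_k)|\le r^-(\kappa)=\Od(\eps)$, so
$\|q_\kappa^\pm-q_\nu\|=\Od(|s|+\eps)$. Lemma~\ref{pert} yields
\begin{equation}\label{main1}
q_\kappa^\pm[\psi]=\Od(s^2+\eps^2).
\end{equation}

We compute the left-hand side from \eqref{qpm}. Uniformly in $k$,
\[
\omega_k(\kappa)-\omega_k(\nu)=\frac{s}{2\omega_k(\nu)}+\Od(s^2),
\]
and by \eqref{ext} the quantity
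$\hat\psi_k(\pm b)^2/(2\omega_k(\nu))$ is the integral of
$\hat\psi_k^2$ over $\pm x_1>b$. As $q_\nu[\psi]=0$, we get
\[
q_\kappa[\psi]=q_\kappa[\psi]-q_\nu[\psi]
=s\|\psi\|_{L^2(\Pi)}^2+\Od(s^2)=s+\Od(s^2).
\]
In the first term of the sum in \eqref{qpm} we have
\[
\hat\psi_1(-b)^2=\frac\pi2\,\alpha_j^2\,\e^{-2\nu b},\qquad
r^\pm(\kappa)=\mp2\nu\,\e^{2\nu b}\eps+\Od(|s|\eps+\eps^2).
\]
The other terms add up to $\Od(r^-(2\kappa))=\Od(\eps^2)$, because
$\omega_k\ge\sqrt{3+\kappa^2}\ge2\kappa$ for $k\ge2$. With
$\mu_j=\pi\nu\alpha_j^2$, the relation \eqref{main1} becomes
\[
s=\pm\mu_j\eps+\Od(s^2+\eps^2).
\]
Since $s\to0$, this implies $s=\Od(\eps)$. Then
$l(\kappa-\nu)=\Od(l\eps)\to0$, and therefore
$\eps=\e^{-2\nu l}+\Od(l\e^{-4\nu l})$. This proves \eqref{ev1}.

It remains to treat the eigenfunction $u$ of \eqref{half}, which we
normalize as in Lemma~\ref{pert}. Put
\[
\Psi(x):=\psi(x)\pm\psi(-2l-x_1,x_2),\qquad w:=u-\Psi .
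\]
By Lemma~\ref{pert} and \eqref{ext}, $w=\Od(\eps)$ in $W_2^1(Q)$. The
function $w$ satisfies the boundary condition of \eqref{half} at
$x_1=-l$. For $|x_1|>a$ it vanishes on both horizontal sides and
solves $(-\Delta-\lambda_j^\pm)w=-s\Psi$. Take a smooth function
$\eta(x_1)$ equal to $0$ near $[-a,a]$ and to $1$ for $|x_1|\ge b$.
Testing the equation with $\eta^2w$ gives, in the norm of
$L^2(\Pi^l)$,
\[
\|\nabla(\eta w)\|^2-\lambda_j^\pm\|\eta w\|^2
=\|\eta'w\|^2-s(\eta\Psi,\eta w)\le C\eps^2+C\eps\|\eta w\| .
\]
The Dirichlet conditions imply $\|\eta w\|\le\|\nabla(\eta w)\|$, so
the left-hand side is at least $\kappa^2\|\nabla(\eta w)\|^2$. Hence
$\eta w$, and with it $w$, is $\Od(\eps)$ in $W_2^1(\Pi^l)$. Shifting
back and extending by parity, we obtain \eqref{ef1}. \qed

\section{Proof of Theorem~\ref{th2}}

Only the last eigenvalue is left. This time we write
\[
\psi=\psi^n,\qquad\kappa=\kappa_{n+1}^+,\qquad\eps=\e^{-2\sqrt3\,l}.
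\]
By Proposition~\ref{count}, $\kappa$ is positive and tends to zero. We
have $|r^+(\kappa)|\le\kappa$, and
$|r^+(\omega_k)|\le r^-(\sqrt3)=\Od(\eps)$ for $k\ge2$. Thus
$\|q_\kappa^+-q_0\|=\Od(\kappa+\eps)$, and Lemma~\ref{pert} yields
\begin{equation}\label{main2}
q_\kappa^+[\psi]=\Od(\kappa^2+\eps^2).
\end{equation}

Again we compute the left-hand side. Here $\hat\psi_1(\pm b)^2=1$, and
$\omega_k(\kappa)=\omega_k(0)+\Od(\kappa^2)$ uniformly in $k\ge2$, so
\[
q_\kappa[\psi]=q_\kappa[\psi]-q_0[\psi]=2\kappa+\Od(\kappa^2).
\]
The first term of the sum in \eqref{qpm} equals
$\kappa(\tanh\kappa L-1)$. In the second one
\[
\hat\psi_2(-b)^2=\frac\pi2\,\beta_n^2\,\e^{-2\sqrt3\,b},\qquad
r^+(\omega_2)=-2\sqrt3\,\e^{2\sqrt3\,b}\eps+\Od(\kappa^2+\eps^2),
\]
where we used that $r^+$ is Lipschitz uniformly in $L$. The terms with
$k\ge3$ add up to $\Od(\e^{-2\sqrt8\,l})$. Since
$l\eps^2=l\e^{-2\sqrt{12}\,l}=\Od(\e^{-2\sqrt8\,l})$, the relation
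\eqref{main2} becomes
\[
\kappa\,(1+\tanh\kappa L)
=\sqrt3\,\pi\beta_n^2\,\eps+\Od\big(\kappa^2+\e^{-2\sqrt8\,l}\big).
\]
The left-hand side is at least $\kappa$, and $\kappa\to0$, so
$\kappa=\Od(\eps)$. Then both $\kappa^2$ and $\kappa\tanh\kappa L$ are
$\Od(l\eps^2)$, and we arrive at
\[
\kappa=\sqrt3\,\pi\beta_n^2\,\e^{-2\sqrt3\,l}
+\Od\big(\e^{-2\sqrt8\,l}\big).
\]
This is \eqref{kap}, and its square gives \eqref{ev2}.

By Lemma~\ref{pert} the eigenfunction of \eqref{half} can be chosen so
that $u=\psi+\Od(\eps)$ in $V$. In particular,
$\e^{\kappa b}\hat u_1(b)=1+\Od(\eps)$. Dividing $u$ by this number
preserves the estimate and makes $\hat u_1(x_1)=\e^{-\kappa x_1}$ for
$x_1>a$. This normalization does not depend on $b$, so we may take
$b\ge R$, and \eqref{ef2} follows. Finally, by \eqref{ext} the modes
of $u$ with $k\ge2$ add up to $\Od(\e^{-\sqrt3x_1})$ for $x_1\ge b+1$,
uniformly in $l$. In the original coordinates this is \eqref{ef3}.
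\qed

\end{document}
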